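\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\dG}{d_{\overline{\Gamma}}}
\newcommand{\gpD}{\langle\Delta\rangle}
\newcommand{\gpDe}{\langle\Delta^e\rangle}
\newcommand{\pre}{\preccurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[Strong contraction in Garside groups]{A short proof of strong contraction\\ for Morse elements in Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calvez and Wiest showed that Morse elements of a $\Delta$-pure Garside group~$G$ of finite type have strongly contracting axes in the Cayley graph of $G/Z(G)$ with respect to the simple elements. We give a short, self-contained proof. It uses a single geometric property of the quotient of the Cayley graph of~$G$ by~$\gpD$: two vertices of a ball are joined by a geodesic inside that ball. The proof applies to all Morse subsets and gives an explicit contraction constant.
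\end{abstract}

\maketitle

\section{Introduction}

A geodesic in a hyperbolic space has two features which make sense for any subset~$A$ of a graph, for instance for the axis $\langle g\rangle$ of a group element in a Cayley graph. The first is the \emph{Morse property}: quasi-geodesics which start and end on~$A$ stay close to~$A$. The second is \emph{strong contraction}: balls which avoid~$A$ have uniformly bounded closest-point projections to~$A$. The second property implies the first~\cite{ACGH}. The converse is sensitive to the metric, and it fails for a pseudo-Anosov axis in a suitable Cayley graph of a mapping class group~\cite{RafiVerberne}.

Calvez and Wiest proved that the converse does hold for axes in Garside groups. Let $G$ be a $\Delta$-pure Garside group of finite type, and let $\Gamma$ be its Cayley graph with respect to the set~$\D$ of simple elements. Their result concerns two quotients of~$\Gamma$, namely the Cayley graph $\Gbar$ of $G/Z(G)$ and the graph $\X=\Gamma/\gpD$. The purpose of this paper is to give a simpler proof of it (Theorem~\ref{T:precise} is a quantitative version).

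\begin{theorem}[{\cite[Theorem 1.1]{CalvezWiest}}]\label{T:main}
Let $G$ be a $\Delta$-pure Garside group of finite type, and let $g\in G$. If the axis of~$g$ is Morse in one of the graphs $\X$ and~$\Gbar$, then it is strongly contracting in both.
\end{theorem}

The main examples are pseudo-Anosov braids, which are Morse by~\cite{Behrstock}; here one may use the classical or the dual Garside structure.

The idea of the proof is as follows. In~$\X$, give cost~$4$ to the edges near the axis and cost~$1$ to all others. A cheapest path is automatically a $(4,0)$-quasi-geodesic, so if its endpoints are on the axis, the Morse property confines it to the expensive region. Travelling between two points $p,q$ of the axis therefore costs $4d(p,q)$. But if $p$ and~$q$ are the projections of the center of a ball avoiding the axis and of another point of that ball, then there is a detour through two balls which costs at most $3d(p,q)$ plus a constant. This bounds $d(p,q)$.

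\begin{remark}
We compare this argument with earlier work.

(i) \ The proof in~\cite{CalvezWiest} replaces $g$ by a rigid conjugate of a power, using the conjugacy theory of~\cite{BGGM}. It then constructs a projection to the axis from the prefix order, compares it with closest-point projections, and concludes with the fellow traveller property of normal forms and a convexity property of balls. We keep only the last ingredient, which we reprove from the axioms in Proposition~\ref{P:balls}.

(ii) \ Dru\c{t}u, Spriano and Zbinden~\cite{DSZ} recently proved that Morse quasi-geodesics are strongly contracting in every space with a bounded geodesic combing. Normal forms provide such a combing of~$\X$, so this gives a second route to Theorem~\ref{T:main}. It goes through their theory of navigable path systems: one shows that the geodesics form such a system, which means that polygonal lines avoiding a ball can be tightened, and then that navigability turns the Morse property into strong contraction. Our argument needs neither a combing nor a tightening procedure.

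(iii) \ The same implication is known in CAT(0) spaces~\cite{Sultan,CharneySultan,Cashen}, in Hilbert geometries~\cite{IslamWeisman} and in injective spaces~\cite{SistoZalloum}. Our strategy of finding a detour which is too short is that of Sultan and Cashen. They use CAT(0) comparison, together with characterizations of the Morse property by asymptotic cones or by recurrence~\cite{DMS,ADT}. Here these characterizations are replaced by Lemma~\ref{L:expensive}, which is an instance of the familiar fact that geodesics for a bi-Lipschitz equivalent metric are quasi-geodesics. The short proof of Sisto and Zalloum uses geodesics inside balls, as we do, but it also uses the existence of a tripod on any three points, which fails in~$\X$ in general. The geodesic in our Proposition~\ref{P:contraction} is the one considered in \cite{CharneySultan,CalvezWiest,SistoZalloum}, and the point which we choose on it has a counterpart in~\cite[Section~3]{SistoZalloum}.
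\end{remark}

Section~\ref{S:Garside} contains all the Garside theory that we need. In Section~\ref{S:Morse} we introduce the cost of a path and prove two estimates for it. In Section~\ref{S:Contraction} we compare these estimates and deduce Theorem~\ref{T:main}.


\section{Garside groups}\label{S:Garside}

In this section we define the graphs $\X$ and~$\Gbar$ and describe the balls of~$\X$. A general reference for Garside groups is~\cite{DDGKM}.

A \emph{Garside group of finite type} $G$ comes with a submonoid $G^+$, satisfying $G^+\cap (G^+)^{-1}=\{1\}$, and with an element $\Delta\in G^+$. We use only the following two of its axioms.
\begin{itemize}
\item[(1)] The \emph{prefix order}, defined by $g\pre h \iff g^{-1}h\in G^+$, is a lattice order on~$G$. We write $g\wedge h$ for the greatest lower bound of $g$ and~$h$.
\item[(2)] The set $\D=\{s\in G : 1\pre s\pre\Delta\}$ of \emph{simple elements} is finite, equals $\{s\in G^+ : \Delta s^{-1}\in G^+\}$, and generates both the monoid~$G^+$ and the group~$G$.
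\end{itemize}

If $s$ is simple, then by~(2) so is $\partial s=s^{-1}\Delta$, and hence so is $\partial^2s=\Delta^{-1}s\Delta$. Thus conjugation by~$\Delta$ permutes~$\D$ and preserves~$G^+$. It follows that $\pre$ and~$\wedge$, which are invariant under left multiplication, are also invariant under right multiplication by powers of~$\Delta$.

\begin{notation}
As in~\cite{CalvezWiest}, we assume that $G$ is \emph{$\Delta$-pure}. This serves only to ensure that $Z(G)=\gpDe$ for some $e\geqslant 1$~\cite{Picantin}.

We write $\Gbar$ for the Cayley graph of $G/\gpDe$ with respect to the image of~$\D$. The graph~$\X$, which goes back to~\cite{Bestvina,CMW}, has the cosets $[g]=g\gpD$ as its vertices. For $g\in G$ and $s\in\D$, it has an edge between $[g]$ and~$[gs]$ if these cosets are distinct. The group~$G$ acts on~$\X$ on the left, transitively on vertices.

We identify graphs with their vertex sets, and denote the graph metrics of $\X$ and~$\Gbar$ by $d$ and~$\dG$. For an integer $r\geqslant 0$, we put $B(x,r)=\{y\in\X : d(x,y)\leqslant r\}$.
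\end{notation}

Since $\Delta$ normalizes~$\D$ and $[gs^{-1}]=[g\,\partial s]$, every neighbour of~$[g]$ has the form $[gs]$ with $s\in\D$, whichever representative~$g$ we choose. As $1\in\D$, this gives
\begin{equation}\label{E:word}
d([g],[h])\leqslant n \iff h=gs_1\cdots s_n\Delta^a \text{ for some } s_1,\ldots,s_n\in\D,\ a\in\Z.
\end{equation}
The natural map $f\colon\Gbar\to\X$, $g\gpDe\mapsto[g]$, therefore satisfies
\begin{equation}\label{E:compare}
d(f(x),f(y))\ \leqslant\ \dG(x,y)\ \leqslant\ d(f(x),f(y))+e .
\end{equation}
Indeed, $f$ sends adjacent vertices to equal or adjacent ones, and modulo $\gpDe$ the factor $\Delta^a$ in~\eqref{E:word} is a product of fewer than~$e$ copies of the generator~$\Delta$.

The next lemma is standard; compare \cite[Section~2]{HaettelHuang}.

\begin{lemma}\label{L:distance}
We have $d([g],[h])\leqslant n$ if and only if $g\Delta^a\pre h\pre g\Delta^{a+n}$ for some $a\in\Z$. In this case the elements
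\[ w_i=g\Delta^i\wedge h \qquad (a\leqslant i\leqslant a+n) \]
represent a sequence of vertices from $[g]$ to~$[h]$ in which consecutive terms are equal or adjacent.
\end{lemma}

\begin{proof}
If $b\pre\Delta^m$ and $s\in\D$, then $bs\pre b\Delta\pre\Delta^{m+1}$. By induction, $1\pre s_1\cdots s_n\pre\Delta^n$ for all simple elements $s_1,\ldots,s_n$. So the ``only if'' part follows from~\eqref{E:word}.

Conversely, if $g\Delta^a\pre h\pre g\Delta^{a+n}$, then $w_a=g\Delta^a$ and $w_{a+n}=h$. Moreover $w_i\pre w_{i+1}\pre g\Delta^{i+1}\wedge h\Delta=w_i\Delta$, so $w_i^{-1}w_{i+1}$ is simple.
\end{proof}

We deduce the convexity property observed in \cite[Section~2]{CalvezWiest}.

\begin{proposition}[Geodesics inside balls]\label{P:balls}
Any two vertices of a ball in~$\X$ are joined by a geodesic of~$\X$ which is contained in that ball.
\end{proposition}

\begin{proof}
After a translation, the ball is $B([1],r)$. By Lemma~\ref{L:distance}, it consists of the vertices which have a representative between $1$ and~$\Delta^r$. Let $g,h$ be two such representatives. For $n=d([g],[h])$, the vertices $[w_i]$ of Lemma~\ref{L:distance} form a geodesic from $[g]$ to~$[h]$. They lie in the ball, because
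\[ 1\pre w_i\pre h \ \text{ if } i\geqslant 0,\qquad\text{and}\qquad
1\pre w_i\Delta^{-i}=g\wedge h\Delta^{-i}\pre g\ \text{ if } i\leqslant 0. \qedhere \]
\end{proof}


\section{Morse subsets and the cost of a path}\label{S:Morse}

In this section we associate a second metric~$\delta$ on~$\X$ to a Morse subset~$A$. We show that $\delta$ equals~$4d$ on~$A$, but is close to~$d$ on balls which barely reach~$A$.

\begin{definition}
A sequence $v_0,\ldots,v_n$ in a metric space $(Y,d_Y)$ is a \emph{$(\Lambda,K)$-quasi-geodesic} if $\frac1\Lambda|i-j|-K\leqslant d_Y(v_i,v_j)\leqslant\Lambda|i-j|+K$ for all $i,j$. A non-empty subset $A\subset Y$ is \emph{Morse} if for all $\Lambda\geqslant1$ and $K\geqslant0$ there is an~$M$ such that the closed $M$-neighbourhood of~$A$ contains all $(\Lambda,K)$-quasi-geodesics with endpoints in~$A$.
\end{definition}

The \emph{axis} of $g\in G$ in $\Gbar$ or in~$\X$ is the image of $\langle g\rangle$ in that graph. In~\cite{CalvezWiest}, a Morse axis is also required to be quasi-isometrically embedded, but we will not need this. By~\eqref{E:compare}, projecting a $(\Lambda,K)$-quasi-geodesic by~$f$, or lifting one vertex by vertex, yields a $(\Lambda,K+e)$-quasi-geodesic. Hence a subset of~$\Gbar$ is Morse if and only if its image in~$\X$ is.

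\begin{notation}\label{N:cost}
Fix a Morse subset $A\subset\X$, and an integer $M\geqslant0$ such that all $(4,0)$-quasi-geodesics with endpoints in~$A$ lie in $N=\{v\in\X : d(v,A)\leqslant M\}$.

An edge of~$\X$ has \emph{cost}~$4$ if both its endpoints are in~$N$, and cost~$1$ otherwise. The cost of an edge path is the sum of the costs of its edges, and $\delta(u,v)$ denotes the least cost of an edge path from $u$ to~$v$. Thus $\delta$ is a metric, and $d\leqslant\delta\leqslant4d$.
\end{notation}

\begin{lemma}[Travelling along $A$ is expensive]\label{L:expensive}
For all $p,q\in A$ we have $\delta(p,q)=4d(p,q)$.
\end{lemma}

\begin{proof}
Let $v_0,\ldots,v_n$ be a cheapest edge path from $p$ to~$q$. Its subpaths are also cheapest, so
\[ d(v_i,v_j)\leqslant|i-j|\leqslant\delta(v_i,v_j)\leqslant4d(v_i,v_j) \]
for all $i,j$. The path is thus a $(4,0)$-quasi-geodesic, and so it lies in~$N$. Hence $\delta(p,q)=4n\geqslant4d(p,q)$. The opposite inequality always holds.
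\end{proof}

Fix also an integer $k\geqslant0$; we will take $k=0$ to treat~$\X$, and $k=e$ to treat~$\Gbar$. We put
\[ t=M+k+1,\qquad B_x=B\big(x,\,d(x,A)+k\big)\quad\text{for }x\in\X. \]

\begin{lemma}[Crossing a ball is cheap]\label{L:cheap}
For all $x\in\X$ and $u,v\in B_x$ we have $\delta(u,v)\leqslant d(u,v)+10t$.
\end{lemma}

\begin{proof}
If the radius of~$B_x$ is less than~$t$, then $\delta(u,v)\leqslant4d(u,v)\leqslant8t$. Otherwise, decreasing the radius by~$t$ gives the ball $B'=B(x,d(x,A)-M-1)$, which is disjoint from~$N$. Moving $u$ and~$v$ at most~$t$ steps towards~$x$, we reach vertices $u',v'\in B'$. By Proposition~\ref{P:balls} they are joined by a geodesic in~$B'$, all of whose edges have cost~$1$. Therefore
\[ \delta(u,v)\leqslant4t+d(u',v')+4t\leqslant d(u,v)+10t. \qedhere \]
\end{proof}


\section{The strong contraction property}\label{S:Contraction}

We now combine the two estimates to prove the theorem. We use the same definition of strong contraction as~\cite{CalvezWiest}, which is taken from~\cite{ACT}.

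\begin{definition}\label{D:contracting}
Let $A$ be a subset of a metric space $(Y,d_Y)$, and let $C\geqslant0$. A map $\rho\colon Y\to A$ is \emph{$C$-strongly contracting} if, for all $a\in A$ and $x,y\in Y$,
\begin{itemize}
\item[(i)] $d_Y(a,\rho(a))\leqslant C$;
\item[(ii)] $d_Y(x,\rho(x))\leqslant d_Y(x,A)+C$;
\item[(iii)] if $d_Y(x,y)<d_Y(x,A)-C$, then $d_Y(\rho(x),\rho(y))\leqslant C$.
\end{itemize}
The set~$A$ is \emph{strongly contracting} if such a map exists for some~$C$.
\end{definition}

A non-empty set of vertices in a connected graph always admits a closest-point projection, and any such projection satisfies (i) and~(ii). Condition~(iii) will come from the next statement, in which we keep the notation of Section~\ref{S:Morse}.

\begin{proposition}\label{P:contraction}
Let $x\in\X$ and $y\in B_x$. If $p\in A\cap B_x$ and $q\in A\cap B_y$, then $d(p,q)\leqslant20(M+k+1)$.
\end{proposition}

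\begin{proof}
Put $L=d(p,q)$. By Proposition~\ref{P:balls}, there is a geodesic from $p$ to~$y$ inside~$B_x$. Follow it for $L$ steps, stopping earlier if $y$ is reached, and call the resulting vertex~$z$. Then
\[ z\in B_x,\qquad d(p,z)\leqslant L,\qquad d(z,q)\leqslant2L. \]
We also have $z\in B_y$, since either $z=y$ or $d(y,z)=d(y,p)-L\leqslant d(y,q)$. Now apply Lemma~\ref{L:expensive} to $p,q\in A$, and Lemma~\ref{L:cheap} to $p,z\in B_x$ and to $z,q\in B_y$:
\[ 4L=\delta(p,q)\leqslant\delta(p,z)+\delta(z,q)\leqslant(L+10t)+(2L+10t). \]
Hence $L\leqslant20t$.
\end{proof}

Theorem~\ref{T:main} is the case of the following result where $\Abar$ is the axis of~$g$ in~$\Gbar$, so that $A$ is its axis in~$\X$.

\begin{theorem}[Morse subsets are strongly contracting]\label{T:precise}
Let $G$ be a $\Delta$-pure Garside group of finite type. Let $\Abar\subset\Gbar$ and $A=f(\Abar)\subset\X$. Suppose that $A$, or equivalently~$\Abar$, is Morse, and let $M$ be as in Notation~\ref{N:cost}. Then
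\begin{itemize}
\item[(i)] every closest-point projection $\rho\colon\X\to A$ is $20(M+1)$-strongly contracting;
\item[(ii)] every closest-point projection $\rho\colon\Gbar\to\Abar$ is $\big(20(M+e+1)+e\big)$-strongly contracting.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $d(x,y)\leqslant d(x,A)$, apply Proposition~\ref{P:contraction} with $k=0$, $p=\rho(x)$ and $q=\rho(y)$.

(ii) Take $k=e$. If $u,v\in\Gbar$ satisfy $\dG(u,v)\leqslant\dG(u,\Abar)$, then $f(v)\in B_{f(u)}$, because by~\eqref{E:compare}
\[ d(f(u),f(v))\leqslant\dG(u,\Abar)\leqslant d(f(u),A)+e. \]
Now suppose that $\dG(x,y)\leqslant\dG(x,\Abar)$. The preceding observation shows that $f(y)$ and $f(\rho(x))$ lie in~$B_{f(x)}$, and that $f(\rho(y))$ lies in~$B_{f(y)}$. By~\eqref{E:compare} and Proposition~\ref{P:contraction},
\[ \dG(\rho(x),\rho(y))\leqslant d\big(f(\rho(x)),f(\rho(y))\big)+e\leqslant20(M+e+1)+e. \qedhere \]
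\end{proof}

\begin{remark}
The group~$G$ enters the proof of Theorem~\ref{T:precise}(i) only through Proposition~\ref{P:balls}. That part of the theorem therefore holds, with the same constant, in every connected graph whose balls are isometrically embedded subgraphs.
\end{remark}


\begin{thebibliography}{99}

\bibitem{ADT} {\bf Tarik Aougab, Matthew Gentry Durham, Samuel J.\ Taylor}, {\it Pulling back stability with applications to ${\rm Out}(F_n)$ and relatively hyperbolic groups}, J.\ London Math.\ Soc.\ 96 (2017), 565--583.

\bibitem{ACGH} {\bf Goulnara N.\ Arzhantseva, Christopher H.\ Cashen, Dominik Gruber, David Hume}, {\it Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction}, Doc.\ Math.\ 22 (2017), 1193--1224.

\bibitem{ACT} {\bf Goulnara N.\ Arzhantseva, Christopher H.\ Cashen, Jing Tao}, {\it Growth tight actions}, Pacific J.\ Math.\ 278 (2015), 1--49.

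\bibitem{Behrstock} {\bf Jason Behrstock}, {\it Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom.\ Topol.\ 10 (2006), 1523--1578.

\bibitem{Bestvina} {\bf Mladen Bestvina}, {\it Non-positively curved aspects of Artin groups of finite type}, Geom.\ Topol.\ 3 (1999), 269--302.

\bibitem{BGGM} {\bf Joan Birman, Volker Gebhardt, Juan Gonz\'alez-Meneses}, {\it Conjugacy in Garside groups~I: cyclings, powers and rigidity}, Groups Geom.\ Dyn.\ 1 (2007), 221--279.

\bibitem{CalvezWiest} {\bf Matthieu Calvez, Bert Wiest}, {\it Morse elements in Garside groups are strongly contracting}, arXiv:2106.14826.

\bibitem{Cashen} {\bf Christopher H.\ Cashen}, {\it Morse subsets of CAT(0) spaces are strongly contracting}, Geom.\ Dedicata 204 (2020), 311--314.

\bibitem{CMW} {\bf Ruth Charney, John Meier, Kim Whittlesey}, {\it Bestvina's normal form complex and the homology of Garside groups}, Geom.\ Dedicata 105 (2004), 171--188.

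\bibitem{CharneySultan} {\bf Ruth Charney, Harold Sultan}, {\it Contracting boundaries of CAT(0) spaces}, J.\ Topol.\ 8 (2015), 93--117.

\bibitem{DDGKM} {\bf Patrick Dehornoy, Fran\c{c}ois Digne, Eddy Godelle, Daan Krammer, Jean Michel}, {\it Foundations of Garside Theory}, EMS Tracts in Mathematics 22, European Mathematical Society, 2015.

\bibitem{DMS} {\bf Cornelia Dru\c{t}u, Shahar Mozes, Mark Sapir}, {\it Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans.\ Amer.\ Math.\ Soc.\ 362 (2010), 2451--2505.

\bibitem{DSZ} {\bf Cornelia Dru\c{t}u, Davide Spriano, Stefanie Zbinden}, {\it Weak rank rigidity for groups with a navigable path system}, arXiv:2605.29837.

\bibitem{HaettelHuang} {\bf Thomas Haettel, Jingyin Huang}, {\it Lattices, Garside structures and weakly modular graphs}, arXiv:2211.03257.

\bibitem{IslamWeisman} {\bf Mitul Islam, Theodore Weisman}, {\it Morse properties in convex projective geometry}, arXiv:2405.03269.

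\bibitem{Picantin} {\bf Matthieu Picantin}, {\it The center of thin Gaussian groups}, J.\ Algebra 245 (2001), 92--122.

\bibitem{RafiVerberne} {\bf Kasra Rafi, Yvon Verberne}, {\it Geodesics in the mapping class group}, arXiv:1810.12489.

\bibitem{SistoZalloum} {\bf Alessandro Sisto, Abdul Zalloum}, {\it Morse subsets of injective spaces are strongly contracting}, arXiv:2208.13859.

\bibitem{Sultan} {\bf Harold Sultan}, {\it Hyperbolic quasi-geodesics in CAT(0) spaces}, Geom.\ Dedicata 169 (2014), 209--224.

\end{thebibliography}
\end{document}
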